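\documentclass[english,aps,reprint]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\srep}{\sigma_{\mathrm{rep}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Thermodynamic dissipation bounds how closely replicators can follow first-order growth and decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
England proposed that self-replication produces entropy of at least $\ln(g/\delta)$, where $g$ and $\delta$ are per-capita growth and decay rates. Kolchinsky objected with an impossibility theorem, according to which first-order growth cannot coexist with first-order decay back into reactants. We replace this theorem by an exact trade-off, valid for mass-action replicators with any finite number of internal states. If growth and decay are first order to relative accuracy $\eps$, the entropy produced per added replicator is at least $\ln(g/\delta)+\frac{g+\delta}{g-\delta}\ln(1/\eps)$. For every $g>\delta$ and every $\eps>0$, this value is attained by a detailed-balanced network in which decay returns the original reactants. The excluded behavior can therefore be approached arbitrarily closely, at a logarithmic cost. We also show that impossibility survives when the decay rate is independent of the internal state, when replication is templated or symmetric, and when a replicator with $K$ states has $\delta/(g-\delta)>2^{K-2}$. The last threshold is sharp for all $K\ge3$.
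\end{abstract}

\maketitle

\section{Introduction}

Local detailed balance (LDB) ties the rates of a process and of its reverse to the entropy that the process produces. England used this principle to propose a thermodynamic limit on self-replication~\cite{england}. For a replicator that copies itself at per-capita rate $g$ and reverts to its reactants at per-capita rate $\delta$, he obtained
\begin{equation}
\Delta s_{\mathrm{tot}}\ge\ln\frac{g}{\delta},\label{eq:england}
\end{equation}
where $\Delta s_{\mathrm{tot}}$ is the entropy produced per copy, in units of $k_B$.

Kolchinsky challenged the premise that both processes can be \emph{first order}, that is, have fixed per-capita rates~\cite{kolchinsky}. He extended~\eqref{eq:england} to a population of size $n$,
\begin{equation}
\srep\ge\ln\frac{g}{\delta}+\ln n,\label{eq:kol}
\end{equation}
where $\srep$ is the entropy produced in synthesizing one isolated replicator. No finite $\srep$ satisfies~\eqref{eq:kol} for all $n$. He also argued that the rate $\gamma$ of uncatalyzed formation must obey $\gamma\ge g$, which would exclude even approximately first-order behavior. For decay into waste, he concluded that no universal relation exists. These arguments are presented for replicators that may be far from internal equilibrium, but they treat the population size as a Markov chain.

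Exactly first-order kinetics is an idealization, and replicators generally have internal states that affect their rates. One is therefore led to ask how closely a general replicator can follow first-order growth and decay, and at what cost. Related work does not answer this. Saakian and Qian analyzed the one-state model and observed that its entropy production diverges when reverse reactions are dropped~\cite{saakian}. Gorban and Yablonsky characterized the irreversible networks that are limits of detailed-balanced ones~\cite{gorban}, which is a qualitative criterion. Other bounds relate the dissipation of autocatalytic cycles to fitness~\cite{selection} or to maximal flux~\cite{despons}, relate growth rate to stoichiometry~\cite{gagrani}, or concern fueled template copying in steady state~\cite{genthon}.

In this paper we solve the problem for dilute, well-mixed replicators with any finite number of internal states. Suppose that $g>\delta$, and that growth and decay are both first order to relative accuracy $\eps$ at population size $n$. In Section~\ref{sec:bound} we prove that the entropy $s_n$ produced per added replicator obeys
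\begin{equation}
s_n\ge\ln\frac{g}{\delta}+\frac{g+\delta}{g-\delta}\ln\frac{1}{\eps}.\label{eq:main}
\end{equation}
In the setting of Refs.~\cite{england,kolchinsky}, $s_n=\srep-\ln n$. Thus $\eps=1$ gives~\eqref{eq:kol}, and $\eps\to0$ shows that exactly first-order kinetics requires infinite dissipation.

We then show that~\eqref{eq:main} is attained for all $g>\delta$, $n$, and $\eps$, by replicators that decay back into their reactants. In particular, $\gamma\ge g$ is not a consequence of thermodynamics, and it fails for a replicator with three states. In Section~\ref{sec:imp} we prove three impossibility theorems that identify what such a replicator needs. Section~\ref{sec:waste} treats decay into waste.

\section{Background}

We first describe the class of replicators. We then define their rates and their dissipation, using the same macrostates as Ref.~\cite{kolchinsky}.

\subsection{Replicators with internal states}

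A replicator has internal states $i=1,\dots,K$. Let $N_i$ be the number of replicators in state $i$, and let $n=\sum_iN_i$. All other species are buffered and are left out of the notation. We allow any finite list of reactions of three kinds,
\begin{align*}
X_i&\to X_j+X_l&&\text{(division)},\\
X_i&\to X_j&&\text{(conversion)},\\
X_i&\to\varnothing&&\text{(decay)},
\end{align*}
containing at least one division and one decay. Reaction $\rho$ occurs at rate $k_\rho N_i$ and changes the vector $N$ by $\nu_\rho$. The indices $i,j,l$ will always refer to the parent and the products of the reaction in question.

Every reaction has a reverse with mass-action kinetics. A division is reversed by \emph{uncopying}, at rate $k_\rho^-N_jN_l$, or $k_\rho^-N_j(N_j-1)$ if $j=l$. A decay is reversed by \emph{uncatalyzed formation}, at rate $k_\rho^-$. A conversion is reversed by another conversion $\bar\rho$ in the list, and we set $k_\rho^-=k_{\bar\rho}$. LDB takes the standard form~\cite{schmiedl}
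\begin{equation}
\ln\frac{k_\rho}{k_\rho^-}=\nu_\rho\cdot\ln z+w_\rho .\label{eq:ldb}
\end{equation}
Here $-\ln z_i$ is the free energy, in units of $k_BT$, needed to make one $X_i$ from the reactants. The term $w_\rho$ is any further free energy released by the buffered species, for instance when fuel is burned or when decay yields waste in place of reactants.

We call a replicator \emph{reverting} if all $w_\rho=0$. Every birth then consumes the same reactants, and every death returns them. This is the case addressed by Kolchinsky's theorem. The dynamics of a reverting replicator obey detailed balance with respect to independent Poisson distributions with means $z_i$.

\subsection{Growth and decay rates}

If uncopying and uncatalyzed formation are left out, the mean counts obey the linear equation $\dot x=Mx$, where $Mx=\sum_\rho k_\rho x_i\nu_\rho$. We assume that $M$ is irreducible, so that each state can have descendants in every state. By the Perron--Frobenius theorem, the mean population grows asymptotically at a rate $\lambda$, and its composition tends to the unique positive probability vector $\omega$ that is an eigenvector of $M$. In terms of the per-capita fluxes $J_\rho=k_\rho\omega_i$, the equation $M\omega=\lambda\omega$ reads
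\begin{equation}
\sum_\rho J_\rho\nu_\rho=\lambda\omega .\label{eq:balance}
\end{equation}

Let $J_\rho^-$ equal $k_\rho^-\omega_j\omega_l$ for a division, $k_\rho^-\omega_j$ for a conversion, and $k_\rho^-$ for a decay. Summing over divisions and over decays, we define
\begin{equation}
\begin{aligned}
g&=\sum_{\mathrm{div}}J_\rho, &\qquad \kappa&=\sum_{\mathrm{div}}J^-_\rho,\\
\delta&=\sum_{\mathrm{dec}}J_\rho, & \gamma&=\sum_{\mathrm{dec}}J^-_\rho .
\end{aligned}\label{eq:rates}
\end{equation}
Adding the components of~\eqref{eq:balance} gives $\lambda=g-\delta$.

The macrostate $P_n$ contains $n$ replicators whose states are drawn independently from $\omega$. To leading order in a short time $\tau$, the probabilities of a change in population size, starting from these macrostates, are
\begin{equation}
\begin{aligned}
\pi(n\to n+1)&=ng(1+\eps_+)\,\tau,\\
\pi(n+1\to n)&=(n+1)\delta(1+\eps_-)\,\tau,
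\end{aligned}\label{eq:pi}
\end{equation}
where $n\ge1$ and
\begin{equation}
\eps_+=\frac{\gamma}{ng},\qquad\eps_-=\frac{n\kappa}{\delta}.\label{eq:eps}
\end{equation}
We say that growth and decay are \emph{first order to accuracy $\eps$} at size $n$ if $\eps_+\le\eps$ and $\eps_-\le\eps$. This quantifies the two requirements used in Ref.~\cite{kolchinsky}, that replication dominate uncatalyzed formation and that decay dominate uncopying. The product $\eps_+\eps_-=\gamma\kappa/(g\delta)$ is independent of $n$.

\subsection{Dissipation per replicator}

The count vector $N$ has free energy $G(N)=\sum_i(\ln N_i!-N_i\ln z_i)$. Since $P_n$ is multinomial, its nonequilibrium free energy is $\langle G+\ln P_n\rangle=\ln n!-n\srep$, with
\begin{equation}
\srep=-\omega\cdot\ln u,\qquad u_i=\omega_i/z_i .\label{eq:srep}
\end{equation}
Transforming $P_n$ into $P_{n'}$ by synthesis from reactants thus produces entropy $(n'-n)\srep+\ln(n!/n'!)$, in agreement with Eq.~(13) of Ref.~\cite{kolchinsky}. The quantity $\ln(nu_i)$ is the chemical potential of state $i$ relative to the reactants.

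During first-order growth, the buffered species release further free energy at the per-capita rate $\Pi=\sum_\rho J_\rho w_\rho$. For $\lambda>0$, the entropy produced per replicator added to the population is therefore
\begin{equation}
s_n=\srep-\ln n+\Pi/\lambda .\label{eq:sn}
\end{equation}
For a reverting replicator $\Pi=0$, and $s_n$ is the entropy produced in going from $P_{n-1}$ to $P_n$.

\section{Dissipation bound}
\label{sec:bound}

\subsection{Derivation of the bound}

We show that \emph{every replicator obeys}
\begin{equation}
(g-\delta)\srep+\Pi\ge g\ln\frac{g}{\kappa}+\delta\ln\frac{\delta}{\gamma}.\label{eq:master}
\end{equation}
By LDB and the definition of $u$,
\begin{equation}
\ln\frac{J_\rho}{J_\rho^-}=w_\rho-\nu_\rho\cdot\ln u .\label{eq:aff}
\end{equation}
We multiply by $J_\rho$, sum over reactions, and use~\eqref{eq:balance} and~\eqref{eq:srep} to find
\begin{equation}
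\sum_\rho J_\rho\ln\frac{J_\rho}{J_\rho^-}=\Pi+\lambda\srep .\label{eq:identity}
\end{equation}
Each pair of conversions contributes $(J_\rho-J_{\bar\rho})\ln(J_\rho/J_{\bar\rho})\ge0$ to the left side. For the other reactions we use the log-sum inequality, as is usual when entropy production is coarse-grained~\cite{esposito}. It shows that divisions contribute at least $g\ln(g/\kappa)$ and decays at least $\delta\ln(\delta/\gamma)$. This proves~\eqref{eq:master}. Equality holds when conversions carry no net flux, $J_\rho/J_\rho^-$ is the same for all divisions, and $J_\rho/J_\rho^-$ is the same for all decays.

Now let $g>\delta$. Substituting $\kappa=\eps_-\delta/n$ and $\gamma=\eps_+ng$ turns~\eqref{eq:master} into the equivalent inequality
\begin{equation}
s_n\ge\ln\frac{g}{\delta}+\frac{g\ln(1/\eps_-)+\delta\ln(1/\eps_+)}{g-\delta},\label{eq:main2}
\end{equation}
which implies~\eqref{eq:main}. The new term in~\eqref{eq:main} has a simple meaning. Adding one replicator takes $(g+\delta)/(g-\delta)$ births and deaths, and suppressing the reverse of each costs $\ln(1/\eps)$.

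Unlike England's bound, \eqref{eq:main} restricts $g/\delta$ from both sides. Let $\Lambda=\ln(1/\eps)>0$. The first term of~\eqref{eq:main} is positive and the second exceeds $\Lambda$, so
\begin{equation}
\frac{s_n+\Lambda}{s_n-\Lambda}<\frac{g}{\delta}<e^{s_n-\Lambda}.
\end{equation}
Moreover, with $y=\ln(g/\delta)$, the right side of~\eqref{eq:main} is $y+\Lambda\coth(y/2)$. It is smallest at $\cosh y=1+\Lambda$, so that
\begin{equation}
s_n\ge\operatorname{arccosh}(1+\Lambda)+\sqrt{\Lambda(\Lambda+2)}
\end{equation}
whatever the rates. An accuracy of 1\% costs at least $7.9\,k_BT$ per added replicator.

\subsection{Tightness of the bound}
\label{sec:tight}

If the impossibility theorem held in general, \eqref{eq:main} would be vacuous for reverting replicators with $\eps<1$. In fact, \eqref{eq:master} is the only constraint on them.

\emph{Let $g>\delta>0$, $\gamma>0$, $\kappa>0$, $\srep$, and $w$ be any numbers that satisfy~\eqref{eq:master} with $\Pi=\delta w$. Then some replicator has these values of $g,\delta,\gamma,\kappa,\srep$. It has a single decay reaction, with $w_\rho=w$, and $w_\rho=0$ for all other reactions. Its forward rate constants $k_\rho$ depend only on $g$ and $\delta$.}

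The construction is given in Appendix~\ref{app:tight}. Taking $w=0$, $\gamma=\eps ng$, and $\kappa=\eps\delta/n$ shows that reverting replicators attain~\eqref{eq:main} for all $g>\delta$, $n$, and $\eps$.

The probabilities~\eqref{eq:pi} refer to the macrostates $P_n$, so one should check that the first-order behavior persists as the population evolves. In Appendix~\ref{app:dyn} we prove the following for the full stochastic dynamics, with all reverse reactions included.

\emph{Fix forward rate constants with $g>\delta$, and a tolerance $\zeta>0$. There is a constant $C$, independent of $z$ and of the $w_\rho$, with the following property. Suppose that the integers $n_0,n_1$ satisfy}
\begin{equation}
C(1+\gamma/\delta)\le n_0<n_1\le\frac{\delta}{C\kappa},\label{eq:window}
\end{equation}
\emph{and that the system starts in $P_{n_0}$. Then, with probability at least $1-\zeta$, the population reaches $n_1$, and until then its total birth and death rates differ from $gn$ and $\delta n$ by relative errors of at most $\zeta$.}

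In our construction $\gamma$ and $\kappa$ can be lowered without changing the forward rate constants, and hence without changing $C$. Reverting replicators can therefore maintain first-order growth and decay through any prescribed number of doublings.

\subsection{A three-state replicator}
\label{sec:example}

As a concrete model, take three states $X_+,X_0,X_-$ made from a single reactant $A$:
\begin{equation}
\begin{aligned}
X_0+A&\underset{\eta k}{\overset{2k}{\rightleftharpoons}}X_++X_-,\\
X_\pm+A&\underset{\eta k}{\overset{k}{\rightleftharpoons}}X_\pm+X_0,\\
X_+&\underset{\eta k}{\overset{k}{\rightleftharpoons}}A .
\end{aligned}\label{eq:example}
\end{equation}
The concentration of $A$ is absorbed into the rate constants, and $0<\eta<1$. All four reactions obey~\eqref{eq:ldb} with $w_\rho=0$ and $(z_+,z_0,z_-)=(\eta,\eta^{-1},2\eta^{-3})$. The linear equations are
\begin{gather*}
\dot x_+=2kx_0-kx_+,\qquad \dot x_-=2kx_0,\\
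\dot x_0=k(x_++x_-)-2kx_0,
\end{gather*}
so $\lambda=k$ and $(\omega_+,\omega_0,\omega_-)=(\frac14,\frac14,\frac12)$. Equations~\eqref{eq:rates} and~\eqref{eq:srep} give
\begin{gather*}
g=\frac{5k}{4},\quad\delta=\frac{k}{4},\quad\gamma=\eta k,\quad\kappa=\frac{5\eta k}{16},\\
\srep=\ln4+\tfrac32\ln(1/\eta).
\end{gather*}
These values satisfy~\eqref{eq:master} with equality. For $\eta=10^{-6}$, growth and decay are first order to within 1\% in all macrostates with $1\le n\le8000$, and $\srep\approx22$. Decay returns the original reactant, yet $\gamma/g=8\times10^{-7}$.

The model shows where the derivation of $\gamma\ge g$ stops applying. That derivation uses the coarse-grained form of LDB for the decay of a single replicator, written as $-\srep\ge\ln(\delta/\gamma)$ [Eq.~(15) of Ref.~\cite{kolchinsky}]. However, coarse-grained LDB bounds the entropy production averaged over those trajectories that complete the transition. For small $\tau$ they start in $X_+$, and they produce entropy $\ln u_+=\ln(\delta/\gamma)$. By contrast, $-\srep$ is the average of $\ln u_i$ over the whole population. The two averages agree when all states decay at the same rate, but here they have opposite signs for small $\eta$.

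\section{Impossibility theorems}
\label{sec:imp}

In model~\eqref{eq:example}, the decay rate depends on the state, one division is asymmetric, and there are three states. We now show that each feature is needed. Throughout this section the replicator is reverting and $g\ge\delta$.

\subsection{State-independent decay}

Let $d_i$ be the total decay rate constant of state $i$, and let $Z=\sum_iz_i$. The per-capita decay rate in equilibrium is $\delta_{\mathrm{eq}}=\sum_id_iz_i/Z$. \emph{Every reverting replicator with $g\ge\delta$ obeys}
\begin{equation}
\eps_+\eps_-\ge\left(\frac{\delta_{\mathrm{eq}}}{\delta}\right)^{(g-\delta)/g}.\label{eq:imp1}
\end{equation}
To see this, note that LDB gives $\gamma=\delta_{\mathrm{eq}}Z$, and Jensen's inequality gives $\srep\le\ln Z$. The right side of~\eqref{eq:master} equals $\lambda\ln(\gamma/\delta)-g\ln(\eps_+\eps_-)$. Hence
\[
\lambda\ln\frac{\gamma}{\delta_{\mathrm{eq}}}\ge\lambda\ln\frac{\gamma}{\delta}-g\ln(\eps_+\eps_-),
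\]
which rearranges to~\eqref{eq:imp1}.

In particular, $\eps_+\eps_-\ge1$ if all $d_i$ are equal. The $d_i$ must be equal if $n(t)$ is the same Markov birth--death chain for every initial condition, because $d_i$ is the rate of the transition $1\to0$ from state $i$. Kolchinsky's theorem is therefore correct under this strict reading of its Markov assumption. By~\eqref{eq:imp1}, it also holds with no Markov assumption if $g=\delta$ or $\delta\le\delta_{\mathrm{eq}}$. The replicators of Section~\ref{sec:tight} escape it because their per-capita rates become fixed only through averaging over a large population.

\subsection{Templated and symmetric replication}

Call a division \emph{bifurcating} if $u_i$ lies strictly between $u_j$ and $u_l$. One daughter then has a higher chemical potential than the parent, and the other a lower one. We borrow the term from electron bifurcation, in which a downhill transfer drives an uphill one~\cite{buckel}. \emph{If no division is bifurcating, then}
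\begin{equation}
\gamma\kappa\ge\delta^2,\quad\text{that is,}\quad\eps_+\eps_-\ge\delta/g.\label{eq:imp2}
\end{equation}
At every $n$, either the formation flux $\gamma$ or the uncopying flux $\kappa n^2$ is then at least as large as the decay flux $\delta n$. The hypothesis holds automatically if each division is templated ($X_i\to X_i+X_j$) or symmetric ($X_i\to2X_j$), whatever the number of states and conversions. In particular, it holds whenever $K\le2$.

For the proof, we take the scalar product of~\eqref{eq:balance} with $u$. By LDB, a pair of conversions between $i$ and $j$ has fluxes $cu_i$ and $cu_j$, where $c=k_\rho z_i$. It contributes $-c(u_i-u_j)^2\le0$. For a division that is not bifurcating,
\[
u_j+u_l-u_i=\frac{u_ju_l-(u_i-u_j)(u_i-u_l)}{u_i}\le\frac{u_ju_l}{u_i},
\]
so by~\eqref{eq:aff} it contributes at most $J_\rho^-$. Thus
\[
0\le\lambda\,\omega\cdot u\le\kappa-\sum_{\mathrm{dec}}J_\rho u_i .
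\]
Equation~\eqref{eq:aff} also gives $\gamma=\sum_{\mathrm{dec}}J_\rho/u_i$. The Cauchy--Schwarz inequality now yields $\delta^2\le\gamma\sum_{\mathrm{dec}}J_\rho u_i\le\gamma\kappa$. The constant in~\eqref{eq:imp2} cannot be improved, as shown at the end of Appendix~\ref{app:tight}.

This result explains how model~\eqref{eq:example} works. Decay dominates formation only in states that lie above the reactants in chemical potential, and with no fuel these states must be replenished by bifurcation. In the model, each $X_+$ is paid for by the simultaneous production of the very stable $X_-$.

\subsection{Replicators with few states}

When $\delta$ is close to $g$, each stable replicator that accumulates must pay for many unstable ones. This requires additional states. \emph{Let $K\ge3$, $L=2^{K-2}$, and $g>\delta$. Every reverting replicator with $K$ states obeys}
\begin{equation}
\max(\eps_+,\eps_-)\ge\frac{\delta-L(g-\delta)}{7Lg}\label{eq:imp3}
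\end{equation}
\emph{at every $n$. Conversely, if $\delta<L(g-\delta)$, there are forward rate constants on $K$ states that give these $g$ and $\delta$, and for which $\eps_+$ and $\eps_-$ can both be made arbitrarily small, at any given $n$, by the choice of $z$.}

Both statements are derived in Appendix~\ref{app:states}. They place the boundary of the impossibility theorem at
\begin{equation}
\frac{\delta}{g-\delta}=2^{K-2}.
\end{equation}
For example, three states allow arbitrary accuracy if $\delta/g<2/3$ and forbid it if $\delta/g>2/3$. For four states the boundary is $4/5$.

\section{Degradation into waste products}
\label{sec:waste}

Suppose now that decay yields waste whose free energy lies $w$ below that of the reactants, and that no other fuel is used. Then $\Pi=\delta w$. By Section~\ref{sec:bound}, for $g>\delta$ the possible values of $(g,\delta,\gamma,\kappa,\srep,w)$ are exactly those with
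\begin{equation}
\srep\ge\ln\frac{g}{\kappa}+\frac{\delta}{g-\delta}\left(\ln\frac{g\delta}{\gamma\kappa}-w\right).\label{eq:waste}
\end{equation}
The one-state model of Saakian and Qian~\cite{saakian} has $w=\ln[g\delta/(\gamma\kappa)]$ and $\srep=\ln(g/\kappa)$, so it lies on the boundary of this region.

If $w$ is left unspecified, \eqref{eq:waste} can always be met by taking $w$ large. Any value of $\srep$, including a negative one, is then compatible with any $g>\delta$ and any accuracy. This proves Kolchinsky's contention that the dissipation of synthesis does not by itself constrain growth and degradation rates. It also goes further, since the bound~\eqref{eq:kol} can fail even when degradation is much faster than reversion by uncopying ($\eps_-\ll1$).

Once $w$ is specified, on the other hand, there is a universal relation between the thermodynamic and dynamical quantities. It is~\eqref{eq:waste}, and every other universal inequality among these six quantities, for $g>\delta$, follows from it.

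\section{Conclusion}

We have found the least dissipation at which a growing replicator can follow first-order growth and decay to a given accuracy. It is England's term $\ln(g/\delta)$ plus a term that diverges as the accuracy becomes perfect, or as the decay rate approaches the growth rate. The minimum is attained with decay back into reactants. For such replicators, arbitrary accuracy requires net growth, state-dependent decay, a bifurcating division, and a number of states $K\ge3$ with $2^{K-2}\ge\delta/(g-\delta)$.

Our results assume ideal mass-action kinetics, buffered reactants, and division into two. The optimal networks are theoretical constructions, and we do not claim that a known molecule realizes them. Unless $\delta$ is very close to $g$, the bound is also far below the dissipation of a bacterium, which England estimated at more than $10^{11}\,k_BT$ per division. It is relevant mainly to molecular replicators that dissipate a few tens of $k_BT$ per copy or less.

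\appendix

\section{Construction of replicators that attain the bound}
\label{app:tight}

All our constructions use the following procedure. Choose an irreducible set of divisions and decays, with no conversions. Choose positive fluxes $J_\rho$ such that every entry of the net production $\sum_\rho J_\rho\nu_\rho$ is positive. Define $\lambda$ and the probability vector $\omega$ by~\eqref{eq:balance}, and set $k_\rho=J_\rho/\omega_i$. Then $\omega$ is a positive eigenvector of $M$, hence its Perron vector. Any positive vector $u$ and any $w_\rho$ can now be realized by setting $z_i=\omega_i/u_i$ and defining $k_\rho^-$ through~\eqref{eq:ldb}. By~\eqref{eq:aff}, the reverse fluxes are
\begin{equation}
J_\rho^-=J_\rho e^{-w_\rho}\times
\begin{cases}
u_ju_l/u_i&\text{(division)},\\
1/u_i&\text{(decay)}.
\end{cases}\label{eq:rev}
\end{equation}

To prove the tightness statement of Section~\ref{sec:tight}, put $\lambda=g-\delta$. Choose an integer $\ell$ with $\ell+1>2(g+\delta)/\lambda$, and let $a=(g+\delta)/[\ell(\ell+1)]$. The states are labeled $1,0,-1,\dots,-\ell$, and the reactions are
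\begin{align}
X_{1-m}&\to X_{-m}+X_1&&(1\le m\le\ell),\label{eq:ladder}\\
X_m&\to X_m+X_0&&(-\ell\le m\le1),\label{eq:templ}\\
X_1&\to\varnothing .\nonumber
\end{align}
This set is irreducible, because every state produces $X_0$ and every state descends from $X_0$.

Give the $m$th reaction in~\eqref{eq:ladder} the flux $a(\ell+1-m)$. These fluxes sum to $(g+\delta)/2$. Divide a total flux $\lambda/2$ equally among the reactions~\eqref{eq:templ}, and give the decay the flux $\delta$. The total division flux is then $g$. The net production is $\lambda/2$ for $X_1$, $a$ for each $X_{-m}$ with $m\ge1$, and $\lambda/2-a\ell$ for $X_0$. The last is positive by the choice of $\ell$. The procedure therefore applies, and the $k_\rho$ depend only on $g$ and $\delta$.

Next, set
\[
u_m=\frac{\kappa}{g}\left(\frac{g\delta e^{-w}}{\gamma\kappa}\right)^{m}.
\]
In every division the labels of the daughters sum to the label of the parent. Hence~\eqref{eq:rev} gives $J_\rho^-=J_\rho\kappa/g$, and these reverse fluxes sum to the prescribed $\kappa$. The decay has $J_\rho^-=\delta e^{-w}/u_1=\gamma$. Since $J_\rho/J_\rho^-$ is the same for all divisions, \eqref{eq:master} holds with equality.

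It remains to realize all larger values of $\srep$. For $t\ge0$, multiply $u_{-\ell}$ by $e^{-t}$. Then multiply every $u_m$ with $m\le0$ by $e^{r(t)}$, where
\[
\frac{\lambda}{2}e^{r(t)}+ae^{-t}=\frac{\lambda}{2}+a .
\]
The reverse fluxes of~\eqref{eq:templ} are multiplied by $e^{r(t)}$, and that of the last reaction in~\eqref{eq:ladder} by $e^{-t}$. No other reverse flux changes, so $\kappa$ and $\gamma$ are preserved. Meanwhile $\srep$ changes by $\omega_{-\ell}\,t-(1-\omega_1)r(t)$. This is continuous in $t$ and vanishes at $t=0$. It tends to infinity because $r(t)$ is bounded. It thus takes every positive value, which completes the proof.

Finally, we show that~\eqref{eq:imp2} is optimal for all $g>\delta$. Take $X_1\to X_1+X_2$ with flux $b\in(\delta,g)$, $X_2\to X_2+X_1$ with flux $g-b$, and $X_2\to\varnothing$ with flux $\delta$. Both states have positive net production. With $w_\rho=0$, Eq.~\eqref{eq:rev} gives $\gamma\kappa=\delta[b+(g-b)u_1/u_2]$. This tends to $\delta^2$ as $b\to\delta$ and $u_1/u_2\to0$.

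\section{Derivation of Eq.~(\ref{eq:imp3}) and its converse}
\label{app:states}

Fix $n$, and let $\eps=\max(\eps_+,\eps_-)$ and $v_i=nu_i$. Call state $i$ \emph{rich} if $v_i>1$ and \emph{poor} otherwise. Call a division \emph{downhill} if $v_i>v_jv_l$, and a decay downhill if $v_i>1$. By~\eqref{eq:rev}, a division that is not downhill has $J_\rho\le nJ_\rho^-$. Such divisions have total flux at most $n\kappa\le\eps\delta$. A decay that is not downhill has $J_\rho\le J_\rho^-/n$. Such decays have total flux at most $\gamma/n\le\eps g$.

Suppose that $v$ takes $p$ distinct values on rich states and $q$ on poor states, so $p+q\le K$. Within each group, rank these values in increasing order, starting from $1$. Let $H=2^{p-1}$ and $c=H\max\{2(q-1),1\}$, and define
\[
h_i=\begin{cases}
2^{r-1}&\text{if $i$ is rich with rank $r$},\\
-c+(r-1)H&\text{if $i$ is poor with rank $r$}.
\end{cases}
\]
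Rich states have $1\le h_i\le H$. Poor states have $-c\le h_i\le\min\{-c/2,-H\}$. Thus $h_i$ is an increasing function of $v_i$. If $q=1$, then $c=H\le L$. If $q\ge2$, then $c\le(q-1)2^{K-q}\le L$. In all cases $-L\le h_i\le2L$.

Every downhill division satisfies $h_j+h_l\le h_i$, as we check in three cases.
\begin{enumerate}
\item If both daughters are poor, then $h_j+h_l\le-c\le h_i$.
\item If both are rich, then $v_i>\max(v_j,v_l)$. The parent is rich and outranks both, so $h_j,h_l\le h_i/2$.
\item If $j$ is rich and $l$ is poor, then $h_j\le H$ and $v_i>v_l$. A poor parent has $h_i\ge h_l+H$. A rich parent has $h_i>0\ge h_l+H$.
\end{enumerate}

Now take the scalar product of~\eqref{eq:balance} with $h$. A pair of conversions contributes $k_\rho z_i(u_i-u_j)(h_j-h_i)\le0$. Downhill divisions have $\nu_\rho\cdot h\le0$, and other divisions have $\nu_\rho\cdot h\le5L$. Downhill decays have $\nu_\rho\cdot h\le-1$, and other decays have $\nu_\rho\cdot h\le L$. Therefore
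\begin{align*}
-L\lambda\le\lambda\,\omega\cdot h&\le-\delta+(L+1)\eps g+5L\eps\delta\\
&\le-\delta+7L\eps g,
\end{align*}
which is~\eqref{eq:imp3}.

For the converse, let $p=K-2$ and use the states $X_a,X_b,X_1,\dots,X_p$. For $0<\theta<1$, put $f_r=\theta(1+\theta)(2\theta)^{p-r}$. Take the following reactions and fluxes:
\begin{align*}
X_b&\to2X_a&&1,\\
X_a&\to X_b+X_p&&1+\theta,\\
X_r&\to2X_{r-1}&&f_r\quad(2\le r\le p),\\
X_1&\to X_1+X_a&&1-\theta,\\
X_1&\to\varnothing&&f_1 .
\end{align*}
The set is irreducible. The net production is $\theta$ for $X_b$, $2(1-\theta)$ for $X_a$, $1-\theta^2$ for $X_p$, and $2(1-\theta)f_{r+1}$ for $X_r$ with $r<p$. All are positive, so the procedure of Appendix~\ref{app:tight} applies.

As $\theta\to0$ we have $(\delta,\lambda)\to(0,3)$, and as $\theta\to1$ we have $(\delta,\lambda)\to(2^p,1)$. By continuity, $\delta/\lambda$ takes every value in $(0,L)$. A common rescaling of the fluxes then gives the prescribed $g$ and $\delta$.

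Finally, for $t>0$, choose $u=v/n$ with
\begin{gather*}
\ln v_r=(2^r-1)t,\qquad\ln v_a=-(2^p+1)t,\\
\ln v_b=-(2^{p+1}+1)t .
\end{gather*}
Every division has $v_jv_l/v_i\le e^{-t}$, and $v_1=e^t$. By~\eqref{eq:rev}, $n\kappa\le ge^{-t}$ and $\gamma/n=\delta e^{-t}$. Both $\eps_+$ and $\eps_-$ vanish as $t\to\infty$.

\section{Derivation of the range~(\ref{eq:window})}
\label{app:dyn}

We may assume that $\zeta(g+\delta)\le\lambda/2$. Write $x=N/n$, $\alpha=1+\gamma/\delta$, and $\beta=\kappa/\delta$. All constants below, including those implied by $O(\cdot)$, depend only on the $k_\rho$ and on $\zeta$.

Under the linear equations, the composition obeys $\dot x=F(x)$, with $F(x)=Mx-(\mathbf 1\cdot Mx)x$. The Jacobian of $F$ at $\omega$, acting on vectors with zero sum, is the map induced by $M-\lambda$ on the quotient of $\mathbb R^K$ by the span of $\omega$. By the Perron--Frobenius theorem, its eigenvalues have negative real parts. Lyapunov's theorem then gives a positive definite quadratic form $V$ in $x-\omega$, and a constant $V_0>0$, such that $\nabla V\cdot F\le0$ wherever $V<V_0$.

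Let $B$ and $D$ be the total rates at which $n$ increases and decreases. Their first-order parts are $n$ times linear functions of $x$, which equal $g$ and $\delta$ at $x=\omega$. Formation adds $\gamma$ to $B$, and uncopying adds at most $\kappa n^2/\min_i\omega_i^2$ to $D$. After reducing $V_0$ if necessary, we can therefore choose $r_0>0$ such that the conditions
\begin{equation}
V<V_0,\qquad\alpha/n<r_0,\qquad\beta n\le r_0\label{eq:good}
\end{equation}
imply $|B-gn|\le\zeta gn$ and $|D-\delta n|\le\zeta\delta n$. Since $\alpha\ge1$, we can also arrange that they imply $n\ge8(g+\delta)/\lambda$.

Let $\mathcal L$ be the generator of the full process. Under~\eqref{eq:good},
\begin{align*}
\mathcal Ln&=B-D\ge\lambda n/2,\\
\mathcal L\frac1n&=\frac{B+D-n(B-D)}{n(n^2-1)}\le-\frac{\lambda}{4n},
\end{align*}
where the second line uses $B+D\le2(g+\delta)n\le\lambda n^2/4$.

A jump $\nu$ changes $x$ by $[\nu-(\mathbf 1\cdot\nu)x]/n+O(n^{-2})$. The first-order reactions have total rate $O(n)$, so they contribute $\nabla V\cdot F+O(1/n)$ to $\mathcal LV$. Formation and uncopying contribute $O(\gamma/n+\kappa n)$. Hence, under~\eqref{eq:good}, $\mathcal LV\le c_1(\alpha/n+\beta n)$ for a constant $c_1>0$. The function
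\[
\Phi=V+\frac{4c_1}{\lambda}\left[\frac{\alpha}{n}+\beta(n_1-n)\right]
\]
then satisfies $\mathcal L\Phi\le0$ under~\eqref{eq:good}.

Take $C\ge1/r_0$, so that the last condition in~\eqref{eq:good} holds for all $n\le n_1$. Stop the process when $n=n_1$ or when~\eqref{eq:good} first fails. The stopping time has finite mean, because $n\le n_1$ and $\mathcal Ln\ge\lambda/2$ until then. The stopped $\Phi$ is a nonnegative supermartingale. If~\eqref{eq:good} fails, then $\Phi\ge c_2:=\min\{V_0,4c_1r_0/\lambda\}$.

Under the multinomial distribution $P_{n_0}$ we have $\langle V\rangle=O(1/n_0)$. Together with~\eqref{eq:window}, this gives $\langle\Phi\rangle\le c_3/C$ at the initial time, for a constant $c_3$. By optional stopping, the probability that~\eqref{eq:good} fails by the stopping time is at most $c_3/(c_2C)$. This is at most $\zeta$ for large enough $C$, which proves the claim.

\end{document}
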